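# Both large-deviation tails of the longest increasing subsequence from one least-squares problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three theorems of Deuschel and Zeitouni on large deviations of longest increasing subsequences. The ratio of two consecutive values of the Poissonized distribution function is the value of a least-squares problem for one polynomial. A half-angle substitution turns its weight into a Gaussian, so the lower tail can be read off from the norms of the Hermite polynomials. No limit shape, equilibrium measure or singular integral equation is needed. The same least-squares problem gives the upper tail, and a compactness argument extends the upper tail to non-uniform samples.

## 1. Introduction

### The theorems

Let $L_n$ be the length of the longest increasing subsequence of a uniform permutation of size $n$, with $L_0=0$. Put
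$$
W(x)=\frac{x^2}{4}-1+2\log\frac x2+\Big(2+\frac{x^2}{2}\Big)\log\frac{4+x^2}{2x^2},
\qquad
I(x)=\sup_{a>0}\,(2ax-4\sinh a).
$$
Thus $I(x)=0$ for $x\le2$, and $I(x)=2x\cosh^{-1}(x/2)-2\sqrt{x^2-4}$ for $x\ge2$. In the notation of [DZ, (2.2), (3.2)], $W(2+c)=2H_0(c)$ and $I(2+c)=U_0(c)$.

**Theorem 1.** For $0<x\le2$, $\displaystyle\lim_{n\to\infty}\frac1n\log\mathbb P(L_n<x\sqrt n)=-W(x)$.

**Theorem 2.** For $x\ge2$, $\displaystyle\lim_{n\to\infty}\frac1{\sqrt n}\log\mathbb P(L_n\ge x\sqrt n)=-I(x)$.

Now let $Z_1,Z_2,\dots$ be i.i.d. points of $Q=[0,1]^2$ with a strictly positive density $p\in C^1(Q)$. A *chain* is a set of points that can be listed so that both coordinates increase strictly. Let $\ell_n$ be the size of the longest chain among $Z_1,\dots,Z_n$. Put
$$
\bar J=\sup_\phi\int_0^1\sqrt{p(s,\phi(s))\,\phi'(s)}\,ds,\tag{1}
$$
where $\phi:[0,1]\to[0,1]$ ranges over nondecreasing absolutely continuous functions. Let $K$ be the set of maximizers.

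**Theorem 3.** Let $b\ge2\bar J$.

(a) $\displaystyle\lim_{n\to\infty}\frac1{\sqrt n}\log\mathbb P(\ell_n\ge b\sqrt n)=-\bar J\,I(b/\bar J)$.

(b) Fix $\delta>0$ and condition on $\ell_n\ge b\sqrt n$. With probability tending to $1$, every chain $S$ of at least $b\sqrt n$ sample points satisfies $\max_{(X,Y)\in S}|Y-\phi(X)|<\delta$ for some $\phi\in K$.

These are Theorems 1–3 of [DZ]. Part (b) is stated there for longest chains, under the assumption that $K$ is finite.

### Known proofs

*Lower tail.* The proof in [DZ] rests on the work of Logan and Shepp [LS]. One approximates hook products by a hook integral, minimizes it over shapes with a constrained first row using Hilbert transforms, evaluates the minimum, and discretizes the minimizer. Seppäläinen [Se] obtained the Poissonized rate function, which is related to $W$ by a Legendre transform.

A second route starts from Gessel's Toeplitz determinant [Ge]. Johansson [J1] analysed it through the equilibrium measure of the Gross–Witten matrix model. Baik, Deift and Johansson [BDJ] obtained much finer asymptotics by a Riemann–Hilbert analysis built on that measure. Both routes solve an infinite-dimensional logarithmic energy problem.

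*Upper tail.* Kim [Ki] proved the upper bound in Theorem 2. Seppäläinen [Se] proved the full statement using Hammersley's particle system. The lower bound is reproved in [DZ] from the limit shape and its Hilbert transform. One can also use the determinantal structure of the Poissonized Plancherel measure [BOO, J2]; see [DLM] for this method in a more general model.

*General densities.* The proof of Theorem 3 in [DZ] uses block curves, an optimization over profiles of local deviations, and results of [DZ95]. For part (b), it refers to an argument in [DZ95] and omits the details.

### What is new

The main new step is Lemma 2, a two-sided, non-asymptotic comparison with Hermite norms. It replaces the energy problem by one test polynomial and one use of Chebyshev's inequality. I have not found this argument in the literature. Sections 2 and 3 contain the whole proof of Theorem 1.

Section 4 extracts the upper tail from the same least-squares problem. The resulting estimates are known, but this derivation needs no particle system, limit shape or point-process formula. Section 5 obtains the upper bound in Theorem 3(a) and all of (b) from a single estimate, without assuming that $K$ is finite.

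We use no result of [DZ], [DZ95] or [LS], and we do not assume that $L_n/\sqrt n\to2$. Beyond basic analysis and probability, the inputs are the following textbook identities.

**Tableaux** [St, §§7.16, 7.23]. Let $d_\lambda$ be the number of standard Young tableaux of shape $\lambda$. With $\lambda$ running over partitions with at most $k$ rows, and $1/m!=0$ for $m<0$,
$$
\mathbb P(L_n\le k)=\frac1{n!}\sum_{|\lambda|=n}d_\lambda^2,
\qquad
\frac{d_\lambda}{|\lambda|!}=\det\Big[\frac1{(\lambda_i-i+j)!}\Big]_{i,j=1}^k.\tag{2}
$$

**Hermite polynomials** [Sz, §5.5]. The monic orthogonal polynomials $H_j$ for the weight $e^{-\theta t^2}$ on $\mathbb R$ have the parity of $j$ and satisfy
$$
tH_j=H_{j+1}+\frac j{2\theta}H_{j-1},
\qquad
h_j:=\int_{\mathbb R}H_j^2e^{-\theta t^2}dt=\sqrt{\frac\pi\theta}\,\frac{j!}{(2\theta)^j}.\tag{3}
$$

## 2. The least-squares problem

For $\theta>0$, let $\mathcal L_\theta$ be the size of the longest chain in a uniform Poisson process on a rectangle, with $\theta^2$ points on average. Define
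$$
D_k(\theta)=e^{\theta^2}\,\mathbb P(\mathcal L_\theta\le k)=\sum_{j\ge0}\frac{\theta^{2j}}{j!}\,\mathbb P(L_j\le k),
\qquad
R_k=\frac{D_{k+1}(\theta)}{D_k(\theta)}.
$$
Note that $D_0=1$. We work in the real Hilbert space of square-integrable functions on the unit circle with real Fourier coefficients. Its norm is given by $\|f\|^2=\frac1{2\pi}\int_0^{2\pi}|f(e^{i\alpha})|^2d\alpha$.

The first lemma combines Gessel's identity [Ge] with Szegő's description of a ratio of Toeplitz determinants [Sz, Ch. 11]. The same ratio is the starting point of [BDJ]. We include the standard proof.

**Lemma 1.** $R_k=\min\big\{\|Pe^{-\theta z}\|^2:\ P\in\mathbb R[z],\ \deg P\le k,\ P(0)=1\big\}$.

*Proof.* Let $f_j=z^je^{-\theta z}$. By the Cauchy–Binet formula, the Gram determinant of $f_{k-1},\dots,f_0$ is the sum of the squares of the $k\times k$ minors of their array of Taylor coefficients. Each set of $k$ exponents is uniquely of the form $\{\lambda_i+k-i\}_{i=1}^k$, where $\lambda$ has at most $k$ rows. By (2), the corresponding minor is $(-\theta)^{|\lambda|}d_\lambda/|\lambda|!$, and the sum of the squares is $D_k$.

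Multiplication by $z$ is an isometry, so $f_1,\dots,f_k$ also have Gram determinant $D_k$. Hence $D_{k+1}/D_k$ is the squared distance from $f_0$ to their span. ∎

## 3. The lower tail

**Lemma 2.** For all $\theta>0$,
$$
\frac1{8\pi}\Big(1-\frac{k+2}{2\theta}\Big)h_{k+1}\ \le\ e^{-2\theta}R_k\ \le\ \frac2\pi\,h_{k-1}.
$$
The first inequality holds for $k\ge0$ and the second for $k\ge1$.

*Proof.* Write $z=e^{i\alpha}$ with $0\le\alpha\le2\pi$, and substitute $t=z^{1/2}+z^{-1/2}=2\cos(\alpha/2)$. Since $2\cos\alpha=t^2-2$,
$$
e^{-2\theta}\|Pe^{-\theta z}\|^2=\frac1\pi\int_{-2}^2|P(z)|^2\,\frac{e^{-\theta t^2}\,dt}{\sqrt{4-t^2}}.\tag{4}
$$

*Upper bound.* Take $P=(1-z)z^{(k-1)/2}H_{k-1}(t)$. Since $z^{(k-1)/2}t^{k-1-2j}=z^j(1+z)^{k-1-2j}$, this is a real polynomial in $z$ of degree at most $k$, and $P(0)=1$. Also $|1-z|^2=4-t^2$. So (4) equals
$$
\frac1\pi\int_{-2}^2\sqrt{4-t^2}\,H_{k-1}^2e^{-\theta t^2}dt\le\frac2\pi h_{k-1}.
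$$

*Lower bound.* We may assume $k+2<2\theta$. Given a real polynomial $P=\sum_{j=0}^kc_jz^j$ with $c_0=1$, put
$$
T=2\operatorname{Re}\big(z^{-(k+1)/2}P(z)\big)=\sum_{j=0}^kc_j\cdot2\cos\frac{(k+1-2j)\alpha}2.
$$
For $m\ge1$, $2\cos(m\alpha/2)$ is a monic polynomial of degree $m$ in $t$. Thus $T$ is a monic polynomial of degree $k+1$ in $t$, and orthogonality gives $\int_{\mathbb R}T^2e^{-\theta t^2}dt\ge h_{k+1}$.

By (3), multiplication by $t$ acts on the orthonormal Hermite basis as the sum of two weighted shifts. On polynomials of degree at most $k+1$, each shift has weights at most $\sqrt{(k+2)/(2\theta)}$. Therefore
$$
\int_{|t|>2}T^2e^{-\theta t^2}dt\le\frac14\int_{\mathbb R}(tT)^2e^{-\theta t^2}dt\le\frac{k+2}{2\theta}\int_{\mathbb R}T^2e^{-\theta t^2}dt.
$$
Since $|P|\ge|T|/2$ on the circle, (4) is at least
$$
\frac1{8\pi}\int_{-2}^2T^2e^{-\theta t^2}dt\ge\frac1{8\pi}\Big(1-\frac{k+2}{2\theta}\Big)h_{k+1}.\qquad∎
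$$

The half-angle substitution is the Delsarte–Genin variant [DG] of Szegő's map from the circle to an interval. The estimate on $|t|>2$ is a simple restricted-range inequality, of the kind familiar in weighted approximation.

**Proof of Theorem 1.** Fix $0<x<2$. Let $k=\lceil x\sqrt n\rceil-1$ and $q_j=\mathbb P(L_j\le k)$. We must estimate $q_n$. Adding a sample point cannot shorten the longest chain, so $q_j$ is nonincreasing in $j$.

Let $\theta=s\sqrt n$ with $s>x/2$ fixed. Lemma 2, the trivial bound $R_0\le e^{2\theta}$, and Stirling's formula give
$$
\log R_j=2\theta+j\log\frac j{2\theta}-j+O(\log n),
$$
uniformly for $0\le j<k$, with $0\log0=0$. Summing over $j$ gives a Riemann sum:
$$
\frac1n\log D_k(s\sqrt n)\longrightarrow\Lambda(s):=2xs+\frac{x^2}2\log\frac x{2s}-\frac{3x^2}4.\tag{5}
$$

We remove the Poissonization by the usual tilting argument. Let $N$ have the law
$$
\mathbb P(N=j)=\frac{\theta^{2j}q_j}{j!\,D_k(\theta)}.\tag{6}
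$$
By (5), $\frac1n\log\mathbb Ee^{2uN}\to\Lambda(se^u)-\Lambda(s)$ for $u$ near $0$. Markov's inequality, with small $u$ of each sign, shows that $N/n$ converges in probability to
$$
m=m(s):=\tfrac12s\Lambda'(s)=xs-x^2/4>0.
$$
Some interval of length $o(n)$ around $mn$ therefore carries probability at least $1/2$. So there are integers $j_n\sim mn$ with $\mathbb P(N=j_n)\ge1/n$ for large $n$. Solving (6) for $q_{j_n}$ and using Stirling's formula,
$$
\frac1n\log q_{j_n}\longrightarrow G(s):=\Lambda(s)+m\log\frac m{s^2}-m.
$$

The increasing function $m(s)$ equals $1$ at $s_0=(4+x^2)/(4x)$, and $s_0>x/2$ because $x<2$. For large $n$, monotonicity gives $q_n\le q_{j_n}$ if $s<s_0$, and $q_n\ge q_{j_n}$ if $s>s_0$. Letting $s\to s_0$ from each side,
$$
\lim_{n\to\infty}\frac1n\log q_n=G(s_0)=1-\frac{x^2}4-\frac{x^2}2\log\frac{4+x^2}{2x^2}-2\log\frac{4+x^2}{4x}=-W(x).
$$
The case $x=2$ follows by monotonicity in $x$, since $W(x)\to W(2)=0$ as $x\uparrow2$. ∎

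## 4. The upper tail in the Poisson model

Let $g(z)=e^{\theta(z-1/z)}=\sum_{m\in\mathbb Z}g_mz^m$, and put $\varepsilon_k=\sum_{m>k}(m-k)g_m^2$.

**Lemma 3.** For $k\ge0$, $\quad g_{k+1}^2\,\mathbb P(\mathcal L_\theta\le k)\le\mathbb P(\mathcal L_\theta>k)\le\varepsilon_k$.

The $g_m$ are Bessel functions, and the second inequality is the first-moment bound for the discrete Bessel process of [BOO, J2]. The operator $B$ below is the Hankel operator of the Geronimo–Case–Borodin–Okounkov formula [BO]. The proof uses neither result.

*Proof.* Let $\Pi_k$ be the orthogonal projection onto the Fourier modes $m>k$. In Lemma 1, write $Pe^{-\theta z}=1+u$ with $u\in\operatorname{ran}\Pi_0$. Multiplication by $e^{\pm\theta/z}$ preserves $\ker\Pi_k$, and $e^{-\theta/z}P=g(1+u)$. So the condition $\deg P\le k$ is equivalent to $\Pi_k(g(1+u))=0$.

Let $A$ and $B$ be the restrictions of $u\mapsto\Pi_k(gu)$ to $\operatorname{ran}\Pi_0$ and $\ker\Pi_0$ respectively, and let $f=\Pi_kg$. Since $\|1+u\|^2=1+\|u\|^2$,
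$$
\frac{\mathbb P(\mathcal L_\theta=k+1)}{\mathbb P(\mathcal L_\theta\le k)}=R_k-1=\min\{\|u\|^2:Au=-f\}.
$$
Because $|g|=1$ on the circle, $AA^*+BB^*$ is the identity on $\operatorname{ran}\Pi_k$. In particular $\|A\|\le1$, so the minimum is at least $\|f\|^2\ge g_{k+1}^2$. This proves the first inequality.

For the second, assume $\varepsilon_k<1$. The sum of the squares of the matrix entries of $B$ is $\sum_{m>k}\sum_{j\le0}g_{m-j}^2=\varepsilon_k$. Hence $AA^*\ge1-\varepsilon_k$. Taking $u=-A^*(AA^*)^{-1}f$ and using $\|f\|^2=\varepsilon_k-\varepsilon_{k+1}$, we get
$$
R_k\le1+\frac{\|f\|^2}{1-\varepsilon_k}=\frac{1-\varepsilon_{k+1}}{1-\varepsilon_k}.
$$
The same bound holds for all larger indices, and the product telescopes:
$$
\frac1{\mathbb P(\mathcal L_\theta\le k)}=\prod_{j\ge k}R_j\le\frac1{1-\varepsilon_k}.\qquad∎
$$

**Lemma 4.** For $a>0$ and integers $k\ge0$, with $C_a=(1-e^{-2a})^{-2}$,
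$$
\mathbb P(\mathcal L_\theta\ge k)\le C_a\,e^{4\theta\sinh a-2ak}.\tag{7}
$$
For fixed $x>2$, as $\theta\to\infty$,
$$
\mathbb P(\mathcal L_\theta\ge x\theta)\ge e^{-\theta I(x)-o(\theta)}.\tag{8}
$$

*Proof.* Cauchy's estimate on $|z|=e^a$ gives $|g_m|\le e^{2\theta\sinh a-am}$. Inserting this in $\varepsilon_{k-1}$ proves (7) for $k\ge1$. The case $k=0$ is trivial.

For (8), let $k=\lceil x\theta\rceil$ and choose $a>0$ with $2\theta\cosh a=k$. Then $a\to a_0:=\cosh^{-1}(x/2)>0$. Cauchy's formula on $|z|=e^a$ reads
$$
g_k=\frac{e^{2\theta\sinh a-ak}}{2\pi}\int_{-\pi}^{\pi}e^{-2\theta(1-\cos\alpha)\sinh a+ik(\sin\alpha-\alpha)}\,d\alpha.
$$
Substitute $\alpha=v/\sqrt\theta$. Since $1-\cos\alpha\ge2\alpha^2/\pi^2$, dominated convergence shows that $\sqrt\theta$ times the integral tends to $\int_{\mathbb R}e^{-v^2\sinh a_0}dv>0$. Thus $g_k^2=e^{-\theta I(x)+o(\theta)}$. By (7), $\mathbb P(\mathcal L_\theta\le k-1)\to1$, so Lemma 3 gives (8). ∎

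## 5. General densities

As in [DZ95, DZ], we compare the sample with uniform samples in small rectangles. The exponent in (7) is linear in $\theta$, so no optimization over the individual rectangles is needed. We work on a compact space of paths, as is customary for causal curves in Lorentzian geometry; see [Ba] for that view of (1).

### Paths

Let $\Gamma$ be the set of paths $\gamma=(x,y):[0,2]\to Q$ with $x,y$ nondecreasing and $x(t)+y(t)=t$. These paths run from $(0,0)$ to $(1,1)$ and have 1-Lipschitz coordinates, so $\Gamma$ is compact in the uniform norm. Every chain lies on a path in $\Gamma$. Almost surely, the sample points on any path in $\Gamma$ form a chain. Define
$$
J(\gamma)=\int_0^2\sqrt{p(\gamma)\,\dot x\,\dot y}\;dt.
$$

Given $\gamma$ and $M\ge1$, let $t_i=2i/M$. Let $B_i$ be the rectangle with opposite corners $\gamma(t_{i-1})$ and $\gamma(t_i)$, and let $|B_i|$ be its area. For any choice of points $\xi_i\in B_i$,
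$$
\sum_{i=1}^M\sqrt{p(\xi_i)|B_i|}\longrightarrow J(\gamma)\qquad(M\to\infty).\tag{9}
$$
Indeed, the sum is the integral of a step function built from difference quotients of $x$ and $y$. These step functions are uniformly bounded and converge to $\sqrt{p(\gamma)\dot x\dot y}$ almost everywhere.

Suppose $J(\gamma)<j$. Take $M$ large in (9), and enlarge each $B_i$ slightly within $Q$. This gives rectangles $B_i'$ and a neighbourhood $V$ of $\gamma$ in $\Gamma$ such that
$$
\tilde\gamma([t_{i-1},t_i])\subset B_i'\ \text{ for all }\tilde\gamma\in V,
\qquad
\sum_iw_i<j,\quad\text{where }w_i=\big(|B_i'|\max_{B_i'}p\big)^{1/2}.\tag{10}
$$
By Cauchy–Schwarz, $J\le\sum_iw_i<j$ on $V$. So $J$ is upper semicontinuous, and it attains its maximum on every nonempty closed subset of $\Gamma$.

**Lemma 5.** We have $\max_\Gamma J=\bar J$, and every maximizer of $J$ on $\Gamma$ is the graph of some $\phi\in K$.

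*Proof.* The graph of any $\phi$ in (1), completed by vertical segments at its ends, is a path in $\Gamma$. The substitution $t=s+\phi(s)$ shows that its $J$-value is the integral in (1). It therefore suffices to show that a maximizer $\gamma=(x,y)$ is the graph of a Lipschitz function. We use the classical du Bois-Reymond argument.

Put $\tau=\sqrt{p(\gamma)\dot x\dot y}$, $\beta=(\partial_y\log p)(\gamma)$, and $\psi(t)=\int_0^t\beta\tau$. Take a bounded measurable $v$ with $\int_0^2v\dot y=0$, and let $u(t)=\int_0^tv\dot y$. For small $|\epsilon|$, the path $(x,y+\epsilon u)$ is monotone and has the same endpoints as $\gamma$. A bi-Lipschitz change of parameter puts it in $\Gamma$ without changing the integral $J$. Differentiating at $\epsilon=0$ and integrating by parts,
$$
0=\int_0^2(v+\beta u)\tau\,dt=\int_0^2v\,(\tau-\psi\dot y)\,dt.
$$
This holds for every bounded $v$ orthogonal to $\dot y$. Hence $\tau=\omega\dot y$ almost everywhere, where $\omega=\psi+\text{const}$.

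Now $\dot\omega=\beta\tau=\beta\dot y\,\omega$, so $\omega(t)=\omega(0)\exp\int_0^t\beta\dot y$. Since $\int\tau=J(\gamma)>0$, we have $\omega(0)\ne0$, and $|\omega|$ is bounded away from $0$. The identity $p(\gamma)\dot x\dot y=\omega^2\dot y^2$ then gives $\dot y\le C\dot x$ almost everywhere. So $y$ is a Lipschitz function of $x$. ∎

### Proof of Theorems 2 and 3

Fix $b\ge2\bar J$, and for $j>0$ put
$$
\Phi(j)=jI(b/j)=\sup_{a>0}\,(2ab-4j\sinh a).
$$
This function is continuous, and it is strictly decreasing on $(0,b/2]$. For closed $F\subset\Gamma$, let $E_F$ be the event that some path in $F$ carries at least $k=\lceil b\sqrt n\rceil$ sample points.

Write $\mathbb P_n$ for the law of the $n$-point sample. Write $\mathbb P^*_\nu$ for the law of the sample with an independent Poisson$(\nu)$ number of points. Since $E_F$ is preserved by adding points, for fixed $0<r<1$ and large $n$ we have
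$$
\mathbb P^*_{r^2n}(E_F)-e^{-c_rn}\le\mathbb P_n(E_F)\le3\,\mathbb P^*_n(E_F),\qquad c_r>0.\tag{11}
$$
Here we used $\mathbb P(\mathrm{Poisson}(r^2n)>n)\le e^{-c_rn}$ and $\mathbb P(\mathrm{Poisson}(n)\ge n)\to1/2$.

**Upper bound.** We claim that for nonempty closed $F$ and any $j>\max_FJ$,
$$
\limsup_{n\to\infty}\frac1{\sqrt n}\log\mathbb P_n(E_F)\le-\Phi(j).\tag{12}
$$
Cover $F$ by finitely many neighbourhoods as in (10), and consider one of them, $V$. Let $S_i$ be the size of the longest chain in $B_i'\cap\{t_{i-1}\le x+y\le t_i\}$.

Under $\mathbb P_n^*$ the $S_i$ are independent, because these regions overlap only in null sets. Raising the intensity to $n\max_{B_i'}p$ on all of $B_i'$ shows that $S_i$ is stochastically dominated by $\mathcal L_{w_i\sqrt n}$.

If a path in $V$ carries $k$ points, there are integers $k_i\ge0$ with sum $k$ such that $S_i\ge k_i$ for all $i$. By (7), this has probability at most
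$$
(k+1)^MC_a^M\exp\big(4j\sqrt n\sinh a-2ak\big).
$$
Sum over the finite cover, apply (11), let $n\to\infty$, and optimize over $a$. This proves (12). Taking $F=\Gamma$ and $j\downarrow\bar J$ gives the upper bound in (a).

**Lower bound.** Take a maximizer $\gamma$, its rectangles $B_i$, and $0<r<1$. Put
$$
v_i=r\big(|B_i|\min_{B_i}p\big)^{1/2},\qquad j=\sum_iv_i.
$$
By (9), $j\to r\bar J$ as $M\to\infty$. So $0<j<b/2$ for large $M$.

Discard the rectangles with $v_i=0$. Under $\mathbb P^*_{r^2n}$, the sizes of the longest chains in the remaining $B_i$ are independent and stochastically dominate $\mathcal L_{v_i\sqrt n}$. If each has size at least $(b/j)v_i\sqrt n$, their union is a chain of size at least $b\sqrt n$. By (8),
$$
\mathbb P^*_{r^2n}(E_\Gamma)\ge\prod_ie^{-\sqrt n\,v_iI(b/j)-o(\sqrt n)}=e^{-\sqrt n\,\Phi(j)-o(\sqrt n)}.
$$
Apply (11), and let $n\to\infty$, then $M\to\infty$, then $r\uparrow1$. This completes the proof of (a).

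**Localization.** Let $U$ be the set of paths $(x,y)\in\Gamma$ such that $\max_t|y(t)-\phi(x(t))|<\delta$ for some $\phi\in K$. It is open, because each $\phi$ is continuous. By Lemma 5, it contains all maximizers of $J$.

A chain violating (b) lies on a path in the closed set $F=\Gamma\setminus U$. If $F$ is empty, there is nothing to prove. Otherwise $\max_FJ<\bar J$, and we choose $j$ strictly between these two numbers. Then $\Phi(j)>\Phi(\bar J)$, so (12) and (a) give
$$
\mathbb P_n\big(E_F\mid\ell_n\ge b\sqrt n\big)\le\exp\Big(-\sqrt n\,\big[\Phi(j)-\Phi(\bar J)\big]+o(\sqrt n)\Big)\longrightarrow0.
$$
This proves (b).

Finally, if $p\equiv1$, then $\bar J=1$ by Cauchy–Schwarz and $\ell_n$ has the law of $L_n$. So Theorem 2 is a special case of Theorem 3(a). ∎
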